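# A short proof that the theory of free Steiner triple systems is complete and stable

Claude

*Autonomous unpublished manuscript*

**Abstract.** Barbina and Casanovas, and independently Paolini and Quadrellaro, proved that the theory of infinite unconfined Steiner triple systems is complete and stable. In particular, all free Steiner triple systems on at least three generators are elementarily equivalent. We give a short self-contained proof, based on three lemmas about finite configurations and one ultraproduct. It needs no hyperfree orderings, binary trees, amalgamation classes or generic model.

## 1. Introduction

### Definitions and statement

A *partial system* is a set of points with a family of 3-element subsets, called *blocks*, such that two distinct points lie on at most one block. It is a *Steiner triple system* (STS) if they always lie on exactly one. In an STS we write $pq$ for the third point of the block through $p\neq q$, and put $pp=p$.

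We use one ternary relation symbol for the blocks. Thus a subset carries all the blocks it contains, and an *embedding* is an isomorphism onto a subset. In an STS the relation and the product are interdefinable, so the results also hold in the language of quasigroups. We write $A+y$ for $A\cup\{y\}$ and $A-y$ for $A\setminus\{y\}$.

A point of a finite set $X$ is *extreme* in $X$ if it lies on at most one block contained in $X$. Let $\partial X$ be the set of extreme points of $X$. A subset $A$ of a partial system $M$ is *strong*, written $A\le M$, if

$$\partial X\subseteq A\ \Longrightarrow\ X\subseteq A\qquad\text{for every finite }X\subseteq M.$$

An embedding is *strong* if its image is strong. The system $M$ is *unconfined* (or *open*) if $\emptyset\le M$, that is, if every nonempty finite subset has an extreme point.

Let $T$ be the first-order theory of infinite unconfined STSs. A *model* always means a model of $T$.

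**Theorem.**

1. If $M,N$ are models, $A\le M$ and $B\le N$, then every isomorphism $A\to B$ is a partial elementary map from $M$ to $N$.
2. $T$ is complete. It is the theory of every free STS on at least three generators.
3. If $M,N$ are $\aleph_1$-saturated models, then the isomorphisms between their countable, strong, product-closed subsets form a back-and-forth system.
4. $T$ is stable: there are at most $|C|^{\aleph_0}$ complete 1-types over any model $C$.

These four parts give Corollary 7.6, Corollary 7.7, Theorem 7.5 and Proposition 7.10 of Barbina and Casanovas [BC], respectively. Strong subsets are defined by orderings in [BC], and Section 5 checks that the two definitions agree. That section also recovers non-superstability and the existence of a countable model that is not free.

### Previous proofs

Open configurations go back to Hall [H]. Their model theory was developed for projective planes by Hyttinen and Paolini [HP], using hyperfree orderings.

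The proof in [BC] also uses these orderings. It develops their closure operators and rules for rearranging them, and builds infinite binary trees to obtain a point that is free over a given set. It then runs a back-and-forth argument with three cases, using ordered expansions of saturated models.

Paolini and Quadrellaro [PQ] prove completeness and strict stability for many classes of open incidence structures, including STSs. They set up an axiomatic framework of Hrushovski amalgamation classes, use hyperfree orderings for stability, and verify the axioms for each class.

Their work builds on that of Ammer and Tent [AT] on generalised polygons, which already avoids orderings. The brief completeness argument in [AT] compares a saturated model with a generic model by means of finite strong sets. To carry it over to STSs, two steps need proof. The type of a free point must be consistent with the theory of *every* model. Infinite strong sets must also be handled, because a finite set need not lie in a finite strong set [BC, Section 5]. Lemma 3 and Proposition 4 below address these two points directly.

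### What is new

The theorem is known; the contribution is the proof. It has three simplifications.

* A free point is obtained by comparing the sizes of finite obstructions at two collinear points (Lemma 3). This replaces the trees and the rearrangement of orderings.
* Strong embeddings pass from finite to arbitrary extensions by an ultraproduct (Proposition 4). No closures or generated subsystems have to be analysed.
* One statement about elementary substructures of pairs (Lemma 1) justifies that passage and also yields stability.

The order-free notion of strong subset is a reformulation of the one in [AT]. The idea behind Lemma 1, that several copies of an obstruction form a confined set, also appears there. Building a finite extension one point at a time goes back to Siebenmann [S]. No result of these papers is used. We need only compactness, the Löwenheim–Skolem theorem, Łoś's theorem and, for part 3, saturation.

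## 2. Three lemmas

The following facts are immediate from the definitions, and we use them freely.

* **(F1)** $\partial(X\cup Y)\subseteq\partial X\cup\partial Y$.
* **(F2)** Let $A\subseteq B\subseteq M$. If $A\le B\le M$, then $A\le M$. If $A\le M$, then $A\le B$.
* **(F3)** The condition $A\le M$ is expressed by first-order sentences about the pair $(M,A)$, one for each size of $X$. Here $A$ is named by a unary predicate.

The letters $W,X,Y,Z$ always denote finite sets.

**Lemma 1.** *If $C\le M$ and $(D,C\cap D)\preccurlyeq(M,C)$, then $C\cup D\le M$. In particular, taking $C=\emptyset$, every elementary substructure of a model is strong.*

*Proof.* Put $A=C\cup D$ and suppose $\partial X\subseteq A$. By elementarity there is an embedding $h:X\to D$ that fixes $X\cap D$ pointwise and maps $X\cap C$ into $C$.

Let $Y$ be the union of the blocks in $X$ that are not contained in $A$, and let $W=Y\cup h(Y)$. Every point of $X\setminus A$ lies on two such blocks, so $X\setminus A\subseteq Y$. Consider any $y\in Y$.

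* If $y\notin A$, then $y$ lies on two blocks in $Y$, and $h(y)$ lies on their images. So neither point is extreme in $W$.
* If $y\in D$, take a block $e\subseteq Y$ through $y$ with $e\not\subseteq A$. Then $y=h(y)$ also lies on the different block $h(e)\subseteq D$. So it is not extreme in $W$.
* If $y\in C$, then both $y$ and $h(y)$ belong to $C$.

Thus $\partial W\subseteq C$, and so $W\subseteq C$. Hence $X\setminus A\subseteq C\subseteq A$, which means that $X\subseteq A$. ∎

The next two lemmas add one point to a strong set: first a product, then a free point.

**Lemma 2.** *Let $N$ be a model and $A\le N$. Suppose $p,q\in A$ and $y=pq\notin A$. Then $A+y\le N$, and $\{p,q,y\}$ is the only block in $A+y$ through $y$.*

*Proof.* Suppose $\partial X\subseteq A+y$. By (F1) we may enlarge $X$ so that it contains $p,q,y$. Since $X\not\subseteq A$ and $A$ is strong, $y$ is extreme in $X$. So $\{p,q,y\}$ is the only block in $X$ through $y$.

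Deleting $y$ therefore creates no new extreme points except possibly $p$ and $q$. Hence $\partial(X-y)\subseteq A$, and $X-y\subseteq A$. This proves the first assertion. The first paragraph applies to every finite $X\subseteq A+y$, which proves the second. ∎

**Lemma 3.** *Every model $N$ has an elementary extension $N^*$ with a point $y\notin N$ such that $A+y\le N^*$ for all $A\le N$.*

Note that no block in $N+y$ passes through $y$, since $N$ is closed under products.

*Proof.* Let $M$ be a proper elementary extension of $N$. By Lemma 1, $N\le M$. Call $X$ a *tether* of a point $y\notin N$ if $X$ contains a block through $y$ and $\partial X\subseteq N+y$. We look for a point with no tether.

*Claim. If $y\in M\setminus N$ has a tether, then there is $z\in M\setminus N$ such that $Z-z$ is a tether of $y$ whenever $Z$ is a tether of $z$.*

Let $X$ be a tether of $y$. Choose $p\in N\setminus X$ and put $z=py$. Then $z\notin N$, since $y=pz$. Let $Z$ be any tether of $z$, and put $W=X\cup Z\cup\{p\}$. By (F1),

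$$\partial W\subseteq N\cup\{y,z\}.$$

The point $y$ is not extreme in $W$, because it lies on a block in $X$ and on $\{p,y,z\}\not\subseteq X$. Since $W\not\subseteq N$ and $N$ is strong, $z$ must be extreme in $W$. So $\{p,y,z\}$ is the only block in $W$ through $z$. As $Z$ contains a block through $z$, it contains this one.

Deleting $z$ from $Z$ destroys only this block, so $\partial(Z-z)\subseteq N+y$. Moreover $y\in Z\setminus\partial Z$, so $y$ lies on a second block in $Z$, which survives the deletion. This proves the claim.

Start at any point of $M\setminus N$ and apply the claim repeatedly. Either we reach a point with no tether, or the least size of a tether increases at every step. In both cases, for each $n$ some point of $M\setminus N$ has no tether of size at most $n$. Hence the following first-order conditions on $y$ are finitely satisfiable in $M$:

* $y\neq c$, for each $c\in N$;
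* there is no $X$ of size at most $n$ that contains a block through $y$ and has $\partial X\subseteq F+y$, for each $n$ and each finite $F\subseteq N$.

By compactness, some $N^*\succcurlyeq N$ contains a point $y\notin N$ with no tether in $N^*$.

Now let $A\le N$. Then $A\le N^*$ by Lemma 1 and (F2). Suppose $X\subseteq N^*$ and $\partial X\subseteq A+y$. Since $X$ is not a tether, it contains no block through $y$. So $\partial(X-y)\subseteq A$, and therefore $X-y\subseteq A$. ∎

## 3. Extending strong embeddings

**Proposition 4.** *Let $M,N$ be models and $A\le M$. Every strong embedding $f:A\to N$ extends to a strong embedding of $M$ into an elementary extension of $N$.*

*Proof.* **Step 1: finite extensions.** Let $A\subseteq B\subseteq M$ with $B\setminus A$ finite. We show, by induction on $|B\setminus A|$, that $f$ extends to a strong embedding $g_B:B\to N_B$ for some $N_B\succcurlyeq N$.

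Suppose $B\ne A$. Some $b\in B\setminus A$ lies on at most one block in $B$. Otherwise we could choose two blocks in $B$ through each point of $B\setminus A$, and their union $X$ would satisfy $\partial X\subseteq A$ and $X\not\subseteq A$.

By induction, $f$ extends to a strong embedding $g:B-b\to N'$ with $N'\succcurlyeq N$.

* If $b$ lies on no block in $B$, send it to the point $y$ given by Lemma 3 for $N'$.
* If $b$ lies on the block $\{p,q,b\}\subseteq B$, send it to $y=g(p)g(q)$. No block in $B-b$ contains both $p$ and $q$, so $y\notin g(B-b)$ and Lemma 2 applies.

In both cases the extended map is a strong embedding of $B$.

**Step 2: the limit.** Let $\mathcal U$ be an ultrafilter on the set of nonempty $B$ as in Step 1 that contains $\{B:m\in B\}$ for every $m\in M$. Take the ultraproduct of the maps $g_B$:

$$g:\ M^*=\prod_{\mathcal U}B\ \longrightarrow\ N^*=\prod_{\mathcal U}N_B .$$

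Identify points with the classes of almost everywhere constant sequences. Then $N\preccurlyeq N^*$, the map $g$ extends $f$, and $M\subseteq M^*\subseteq M^{\mathcal U}$, where $M^{\mathcal U}$ is the ultrapower of $M$. By Łoś's theorem and (F3), $g$ is a strong embedding.

Since $M\preccurlyeq M^{\mathcal U}$, Lemma 1 gives $M\le M^{\mathcal U}$, and hence $M\le M^*$. Therefore $g(M)\le g(M^*)\le N^*$, and the restriction of $g$ to $M$ is as required. ∎

## 4. Proof of the theorem

**Part 1.** We prove by induction on $\varphi$ that

$$M\models\varphi(\bar a)\iff N\models\varphi(f\bar a),$$

simultaneously for all models $M,N$, all isomorphisms $f$ between strong subsets of them, and all tuples $\bar a$ from the domain of $f$. Atomic formulas and connectives are immediate.

For the existential quantifier, suppose $M\models\psi(b,\bar a)$. By Proposition 4, extend $f$ to a strong embedding $g:M\to N^*$ with $N^*\succcurlyeq N$. Since $M\le M$, the induction hypothesis applies to $g$ and gives $N^*\models\psi(gb,f\bar a)$. Hence $N\models\exists x\,\psi(x,f\bar a)$. For the converse, use $f^{-1}$.

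**Part 2.** The empty set is strong in every model. So part 1, applied to the empty map, shows that $T$ is complete.

It remains to see that free STSs are models, and we recall their standard construction. Start with a set $S_0$ of at least three points and no blocks. Obtain $S_{n+1}$ from $S_n$ by adding, for each pair not yet on a block, a new point that forms a block with that pair. The union $S$ is an STS generated by $S_0$.

Any map from $S_0$ to an STS extends stage by stage, by sending each new point $pq$ to the product of the images of $p$ and $q$. The extension preserves products, because the relation $xy=z$ is symmetric in $x,y,z$. So $S$ is the free STS on $S_0$.

In a nonempty finite $X\subseteq S$, any point of latest stage is extreme. So $S$ is unconfined. It has more than three points. If it had finitely many, say $n$, then each would lie on $(n-1)/2>1$ blocks, giving $\partial S=\emptyset$. So $S$ is infinite, and $S\models T$.

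**Part 3.** The family contains the empty map. Let $f:A\to B$ belong to it, and let $a\in M$. Choose a countable $D\preccurlyeq M$ containing $A+a$. By part 1 and $\aleph_1$-saturation, $f$ extends to an elementary embedding $D\to N$. Its domain and image are elementary substructures, so they are closed under products, and they are strong by Lemma 1. The back step is symmetric.

**Part 4.** Let $M\succcurlyeq C$ realise all 1-types over $C$. By Lemma 1, $C\le M$. For each $a\in M$, choose a countable $D_a\ni a$ with $(D_a,C\cap D_a)\preccurlyeq(M,C)$. By Lemma 1 again,

$$C\cup D_a\le M.$$

A block in $C\cup D_a$ has two points in $C$ or two points in $D_a$. Both sets are closed under products, so the block lies in $C$ or in $D_a$.

Suppose $C\cap D_a=C\cap D_b$, and some isomorphism $D_a\to D_b$ fixes this set pointwise and sends $a$ to $b$. Its union with the identity on $C$ is then an isomorphism $C\cup D_a\to C\cup D_b$. By part 1, $\operatorname{tp}(a/C)=\operatorname{tp}(b/C)$.

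So $\operatorname{tp}(a/C)$ is determined by the countable set $C\cap D_a$ and the isomorphism type of the countable structure $(D_a,a)$ over it. There are at most $|C|^{\aleph_0}\cdot2^{\aleph_0}=|C|^{\aleph_0}$ possibilities. ∎

## 5. Complements

Nothing in this section is used in the proofs above.

### Agreement with the definition in [BC]

A *hyperfree ordering* is a linear ordering in which each point is the largest point of at most one block. In [BC], a subset $A$ of an unconfined system $M$ is called strong if $M$ has a hyperfree ordering with $A$ as an initial segment.

Given such an ordering and a finite $X\not\subseteq A$, the largest point of $X$ lies in $\partial X\setminus A$. So $A\le M$.

Conversely, suppose $M$ is unconfined and $A\le M$. Any finite $X\subseteq M$ can be emptied by deleting one extreme point at a time, choosing points outside $A$ for as long as any remain. The reverse order of deletion is a hyperfree ordering of $X$ with initial segment $X\cap A$. Compactness gives the required ordering of $M$.

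### The bound on types is exact

The failure of superstability is proved in [PQ], and a countable non-free model is constructed in [BC]. Both follow from one calculation with the term $(py)(qy)$, which [BC] use for their example.

**Proposition 5.** *There are exactly $|C|^{\aleph_0}$ complete 1-types over any model $C$. Consequently $T$ is not superstable, and it has a countable model that is not free.*

*Proof.* Fix $q\in C$. For $p\in C-q$, put $t_p(y)=(py)(qy)$. We claim that, for every $M\succcurlyeq C$, the map $(p,y)\mapsto t_p(y)$ is an injection from $(C-q)\times(M\setminus C)$ into $M\setminus C$.

Put $u=py$, $v=qy$, $x=uv$ and $X=\{p,q,y,u,v,x\}$. The points $y,u,v$ are distinct and outside $C$, and each lies on two of the three distinct blocks $\{p,y,u\}$, $\{q,y,v\}$, $\{u,v,x\}$. Thus $\partial X\subseteq C+x$. Since $C\le M$, it follows that $x\notin C$.

Suppose $(p',y')$ gives the same $x$, and define $u',v',X'$ accordingly. Then $x$ must be extreme in $X\cup X'$, so $\{u,v\}=\{u',v'\}$. If $u=v'$ and $v=u'$, then the union of the blocks

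$$\{p,y,u\},\quad\{q,y,v\},\quad\{p',y',v\},\quad\{q,y',u\}$$

has all its extreme points in $C$, contradicting $C\le M$. So $v=v'$ and $u=u'$, which give $y=y'$ and $p=p'$. This proves the claim.

For a sequence $(p_n)_{n<\omega}$ in $C-q$, consider the formulas

$$x\ne c\quad(c\in C),\qquad \exists y\ \ x=t_{p_0}(t_{p_1}(\cdots t_{p_n}(y)\cdots))\quad(n<\omega).$$

By the claim, they are finitely satisfiable in any proper elementary extension of $C$. Each $t_p$ maps $C$ into $C$, so the claim also shows that a realisation determines the sequence. This gives $|C|^{\aleph_0}$ types over $C$. Hence $T$ is $\lambda$-stable exactly when $\lambda^{\aleph_0}=\lambda$, and it is not superstable.

Finally, take $C$ free on three generators. Every point of $C$ is definable from the generators, so $T$ has $2^{\aleph_0}$ complete 4-types over $\emptyset$. There are only countably many countable free STSs up to isomorphism, and together they realise only countably many of these types. A countable model realising any other one is not free. ∎
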